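\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\BE}{\operatorname{BE}}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The $p$-operator without an invariant measure]{Sharp Estimates for the $p$-Operator without an Invariant Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an elliptic diffusion operator, not necessarily symmetric, on a compact manifold with convex or empty boundary, and let $1<p<\infty$. We define a principal Neumann eigenvalue of the $p$-operator $L_p$ which is always finite, lies below every non-zero real eigenvalue, and is the usual one when $L$ is symmetric. We prove the sharp lower bound for it under $\BE(K,N)$ for all $K\in\R$ and $N\in(1,\infty]$. For $K=0$ the bound is $(p-1)\pi_p^p/D^p$, with equality exactly when $L$ satisfies $\BE(0,1)$. The estimate follows from a stronger inequality for two disjoint domains, which for $K=0$ reads $\lambda_1^{1/p}+\lambda_2^{1/p}\geq 2(p-1)^{1/p}\pi_p/D$ and which on the sphere strengthens the Friedland--Hayman inequality. The bound also holds for a non-linear analogue of non-real eigenvalues, but fails for complex-valued eigenfunctions when $p$ is large.
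\end{abstract}
\maketitle

\section{Introduction}

The first non-zero Neumann eigenvalue of a diffusion operator governs the speed of convergence to equilibrium, and it is a classical problem to bound it from below by the curvature and the diameter $D$ alone. Payne and Weinberger \cite{PW} proved $\lambda\geq\pi^2/D^2$ for convex domains in 1960. Zhong and Yang \cite{ZY} obtained the same bound under non-negative Ricci curvature in 1984, and Hang and Wang \cite{HW} later showed that equality forces dimension one. Kr\"oger \cite{Kr}, Chen and Wang \cite{CW}, and Bakry and Qian \cite{BQ} turned this into a comparison with one-dimensional models under the curvature-dimension condition $\BE(K,N)$. Andrews and Clutterbuck \cite{AC} gave a proof by moduli of continuity.

For the $p$-Laplacian, the sharp estimates are due to Valtorta \cite{Va} and to Naber and Valtorta \cite{NV}. Koerber \cite{Ko} attached to a diffusion operator $L=\Delta_g+X$ the $p$-operator
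$$
L_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)+|\nabla u|^{p-2}Xu .
$$
His main theorem states that $\lambda\geq(p-1)\pi_p^p/D^p$, with equality only under $\BE(0,1)$, provided that $L$ satisfies $\BE(0,N)$ with $N<\infty$ and is symmetric with respect to an invariant measure. Here $\pi_p=2\int_0^1(1-s^p)^{-1/p}ds$. Tu \cite{Tu} treated $K\neq0$, and Li and Wang \cite{LW1,LW2} treated $N=\infty$. Cavalletti and Mondino \cite{CM} extended the estimate to metric measure spaces. For rigidity in that setting when $p=2$, and for linear operators with drift, see \cite{KKL}.

All of these non-linear results assume symmetry, that is, that $X$ is a gradient. For general $X$, \cite{Ko} treats $p=2$ and leaves open both the existence of an eigenvalue and the estimate when $p\neq2$. The gradient comparison in \cite{Va,Ko} is combined with a volume comparison, which needs the measure. The method of moduli of continuity needs no measure, but it is confined to $p\leq2$; see \cite{LW1}.

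In this paper we remove the symmetry assumption for all $p$, $K$ and $N$. Throughout, $M$ is a compact connected smooth manifold with convex or empty boundary, $L$ is an elliptic diffusion operator with smooth coefficients, and $1<p<\infty$. The operator $L_p$ may have no non-zero real eigenvalue at all (Remark \ref{rem:circle}), so we begin with a definition. A \emph{$\lambda$-subsolution} is a function $u\in C(M)\cap W^{1,p}(M)$ with $u\geq0$, $u\not\equiv0$ and
\begin{equation}\label{eq:weak}
\int_M|\nabla u|^{p-2}\big(\langle\nabla u,\nabla\phi\rangle-\phi\,Xu\big)\leq\lambda\int_M u^{p-1}\phi\qquad\text{for all }0\leq\phi\in W^{1,p}(M).
\end{equation}
The \emph{principal eigenvalue} of $L_p$ is
$$
\lambda_p(L):=\inf\{\lambda\geq0\mid\text{there are $\lambda$-subsolutions $u_1,u_2$ with }u_1u_2\equiv0\}.
$$
This number is finite, it is at most every non-zero real eigenvalue, and it is the first non-zero Neumann eigenvalue when $L$ is symmetric (Proposition \ref{prop:principal}). The definition combines the approach to principal eigenvalues in \cite{BNV} with the description of second eigenvalues by optimal partitions; see \cite{CTV}.

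For $K\in\R$ and $N\in(1,\infty]$, let $T$ solve $T'=K+T^2/(N-1)$ with $T(0)=0$ on its maximal interval $(-R,R)$, and let $h(s)=\exp(-\int_0^sT)$. We have $R=\infty$ unless $K>0$ and $N<\infty$, and $\BE(K,N)$ implies $D\leq2R$. The \emph{model} is the operator $\partial_s^2-T\partial_s$ on $[-D/2,D/2]$. The first non-zero Neumann eigenvalue of its $p$-operator is
\begin{equation}\label{eq:model}
\bar\lambda_p(K,N,D)=\inf\bigg\{\frac{\int_0^{D/2}|w'|^ph}{\int_0^{D/2}|w|^ph}\ \bigg|\ w(0)=0,\ w\not\equiv0\bigg\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $L$ satisfy $\BE(K,N)$ with $K\in\R$ and $N\in(1,\infty]$. Then
$$
\lambda_p(L)\geq\bar\lambda_p(K,N,D),
$$
and the same bound holds for every non-zero real Neumann eigenvalue of $L_p$. If $D<2R$, then $\lambda_p(L)=\bar\lambda_p(K,N,D)$ if and only if either $(M,L)$ is the model, or $K=0$ and $L$ is the Laplacian of a circle. In particular, $\BE(0,\infty)$ implies
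$$
\lambda_p(L)\geq(p-1)\frac{\pi_p^p}{D^p},
$$
with equality if and only if $L$ satisfies $\BE(0,1)$.
\end{theorem}

The inequality is the case $\lambda_1=\lambda_2$ of the next result, which we have not found in the literature even for $p=2$ and $L=\Delta_g$.

\begin{theorem}\label{thm:two}
Let $L$ satisfy $\BE(K,N)$. For $i=1,2$, let $u_i$ be a $\lambda_i$-subsolution with $\lambda_i\geq0$, and suppose that $u_1u_2\equiv0$. Then
$$
\lambda_1^{1/p}+\lambda_2^{1/p}\geq2\,\bar\lambda_p(K,N,D)^{1/p}.
$$
\end{theorem}

This applies to positive eigenfunctions of two disjoint domains, with Dirichlet conditions inside $M$ and Neumann conditions on $\partial M$. For $p=2$ and $K=N-1$ it gives $\sqrt{\lambda_1}+\sqrt{\lambda_2}\geq2\sqrt N$. Define $a_i\geq0$ by $a_i(a_i+N-1)=\lambda_i$. Since $a_i$ is an increasing convex function of $\sqrt{\lambda_i}$, it follows that $a_1+a_2\geq2$. On the sphere this is the inequality of Friedland and Hayman \cite{FH}, and on convex spherical domains it is the extension studied in \cite{BJ}.

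For $p=2$, a non-real eigenvalue corresponds to a time-periodic solution of a heat equation. The equation below is the eigenvalue equation for the $p$-operator of the degenerate diffusion operator $L-\partial_t$.

\begin{theorem}\label{thm:periodic}
Let $L$ satisfy $\BE(K,N)$, let $\lambda\in\R$, and let $v\in C(M\times\R)$ be a time-periodic viscosity solution of
\begin{equation}\label{eq:periodic}
|\nabla v|^{p-2}\partial_tv=L_pv+\lambda|v|^{p-2}v
\end{equation}
with Neumann boundary conditions. If $v(\cdot,t)$ changes sign for some $t$, then $\lambda\geq\bar\lambda_p(K,N,D)$.
\end{theorem}

For $p=2$ this recovers the bound for the real parts of the eigenvalues; compare \cite{CW} and \cite[Section 4]{Ko}. One might instead allow complex-valued eigenfunctions of $L_p$. We show in Proposition \ref{prop:complex} that the estimate is then false for large $p$, even for $L=\Delta_g$.

The proofs use the two-point maximum principle of Ishii and Lions \cite{IL} and of Andrews and Clutterbuck \cite{AC}, which is the analytic form of the reflection coupling used in \cite{CW}. The new point is to apply it to the \emph{product} $u_1(y)^{\alpha_1}u_2(x)^{\alpha_2}$ and not to a difference $u(y)-u(x)$. In this respect the argument resembles the two-phase monotonicity formula of \cite{ACF}. The equation for $\log u_i$ does not involve the value of $u_i$. Hence no comparison of maxima is needed, and the distinction between $p\leq2$ and $p>2$ disappears.

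We do not claim that Theorem \ref{thm:two} is optimal when $\lambda_1\neq\lambda_2$. We do not discuss equality when $D=2R$, and we do not prove that \eqref{eq:periodic} always has a sign-changing periodic solution.

Section \ref{sec:prelim} collects the facts we need about $L$ and $L_p$. Theorems \ref{thm:main} and \ref{thm:two} are proved in Section \ref{sec:estimate}, and Section \ref{sec:nonreal} concerns non-real eigenvalues.

\section{Preliminaries}\label{sec:prelim}

\subsection{The geometry of diffusion operators}
The carr\'e du champ of $L$ defines a Riemannian metric $g$, and $L=\Delta_g+X$ for a smooth vector field $X$. The intrinsic distance $d$ is the distance of $g$. Let $n=\dim M$. The condition $\BE(K,N)$, namely $\Gamma_2(f)\geq K\Gamma(f)+(Lf)^2/N$, is equivalent to $N\geq n$ and
\begin{equation}\label{eq:BE}
\operatorname{Ric}(e,e)-\langle\nabla_eX,e\rangle-\frac{\langle X,e\rangle^2}{N-n}\geq K\qquad\text{for all unit vectors }e,
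\end{equation}
where $X=0$ if $N=n$; see \cite{BQ}. Thus $\BE(0,1)$ means that $L$ is the Laplacian of a segment or a circle.

We write $\nu$ for the outward unit normal. Fix a smooth function $\rho\geq0$ which equals the distance to $\partial M$ near $\partial M$, and put $\rho=0$ if $\partial M=\emptyset$. We regard $M$ as a domain in a larger Riemannian manifold. Convexity of $\partial M$ has two standard consequences \cite{Bi,BGS}: shortest curves in $M$ are geodesics, and a geodesic in $M$ which is tangent to $\partial M$ at some point lies in $\partial M$. In particular, minimizing geodesics between interior points are interior.

Let $\gamma$ be a minimizing geodesic from $x$ to $y\neq x$, and let $z\neq y$ be a point of $\gamma$ close to $y$. Then
\begin{equation}\label{eq:support}
d(x,\cdot)\leq d(x,z)+d(z,\cdot),
\end{equation}
with equality at $y$. The right-hand side is smooth near $y$, with gradient $\gamma'$ at $y$. This holds also when $y\in\partial M$.

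Now let $\gamma:[-r/2,r/2]\to M$ be a unit speed geodesic with $r<2R$, and let $e_1,\dots,e_n=\gamma'$ be a parallel orthonormal frame along it. For normal fields $V=(V_1,\dots,V_{n-1})$ with $V_i(\pm r/2)=e_i$, put
$$
\cI(V):=\sum_{i<n}\int_{-r/2}^{r/2}\Big(|V_i'|^2-\operatorname{Rm}(V_i,\gamma',\gamma',V_i)\Big)+\langle X,\gamma'\rangle\Big|_{-r/2}^{r/2}.
$$
The following computation is standard.

\begin{lemma}\label{lem:index}
Assume $\BE(K,N)$. Let $f=(h/h(r/2))^{1/(N-1)}$, with $f\equiv1$ if $N=\infty$. Then $\cI(fe_1,\dots,fe_{n-1})\leq-2T(r/2)$.
\end{lemma}

\begin{proof}
For $N=\infty$, integrate \eqref{eq:BE} along $\gamma$. For $N<\infty$, let $a=\langle X,\gamma'\rangle$. The boundary term in $\cI$ equals $\int(f^2a'+2ff'a)$, and $2ff'a\leq(N-n)f'^2+f^2a^2/(N-n)$. Since $(N-1)f''=-Kf$ and $(N-1)f'=-Tf$, we obtain from \eqref{eq:BE} that
$$
\cI\leq\int\big((N-1)f'^2-Kf^2\big)=(N-1)ff'\Big|_{-r/2}^{r/2}=-2T(r/2).\qedhere
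$$
\end{proof}

The same computation, with $f$ vanishing at the ends of a minimizing geodesic, gives the Myers bound $D\leq2R$.

\subsection{$p$-operators}
We write $\varphi(t)=|t|^{p-2}t$. A real number $\lambda$ is an \emph{eigenvalue} of $L_p$ if some non-zero real $u\in W^{1,p}(M)$ solves $L_pu=-\lambda\varphi(u)$ weakly with Neumann boundary conditions. Such a $u$ is bounded by Moser iteration, and hence of class $C^{1,\alpha}$ \cite{Li}.

\begin{proposition}\label{prop:principal}
The number $\lambda_p(L)$ is finite, and every non-zero real eigenvalue of $L_p$ is at least $\lambda_p(L)$. If $X$ is a gradient, then $\lambda_p(L)$ is the smallest non-zero eigenvalue.
\end{proposition}

\begin{proof}
On a small interior ball of radius $r_0$, let $u=(1-(r/r_0)^k)_+^k$, where $r$ is the distance to the centre and $k$ is large. Then $L_pu$ is bounded, and it is non-negative near the edge of the ball. So $u$ is a $\lambda$-subsolution for large $\lambda$. Two disjoint balls give $\lambda_p(L)<\infty$.

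A non-zero function $0\leq u\in C(M)\cap W^{1,p}(M)$ which solves the eigenvalue equation weakly on $\{u>0\}$ is a $\lambda$-subsolution. To see this, test with $\phi\min\{1,(u-\eps)_+/\eps\}$ for smooth $\phi\geq0$, discard a non-negative term, and let $\eps\to0$. If $u$ is an eigenfunction with $\lambda\neq0$, the strong maximum principle and the boundary point lemma \cite{PS} show that $\lambda>0$ and that $u$ changes sign. Thus $u_+$ and $u_-$ are $\lambda$-subsolutions, and $\lambda\geq\lambda_p(L)$.

Finally let $X=\nabla W$ and $dm=e^Wd\mathrm{vol}$. The smallest non-zero eigenvalue is the minimum of $\int|\nabla u|^pdm/\int|u|^pdm$ subject to $\int\varphi(u)\,dm=0$; see \cite[Section 2.2]{Ko}. If $u_1,u_2$ are $\lambda$-subsolutions with $u_1u_2\equiv0$, the choice $\phi=u_ie^W$ in \eqref{eq:weak} gives $\int|\nabla u_i|^pdm\leq\lambda\int u_i^pdm$. For a suitable $c>0$, the function $u_1-cu_2$ is admissible and has quotient at most $\lambda$.
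\end{proof}

\begin{remark}\label{rem:circle}
On a circle, let $L=\partial_s^2+H\partial_s$ with a constant $H\neq0$. Then $L$ satisfies $\BE(0,\infty)$. Any eigenfunction satisfies $\big((p-1)|u'|^p+\lambda|u|^p\big)'=-pH|u'|^p$, and integration shows that it is constant. So for every $p$, the only real eigenvalue of $L_p$ is $0$.
\end{remark}

We will work with $U=\log u$. For a $C^2$ function $\psi$ with $\nabla\psi\neq0$, put
$$
F_\lambda[\psi]:=L\psi+(p-2)\frac{\nabla^2\psi(\nabla\psi,\nabla\psi)}{|\nabla\psi|^2}+(p-1)|\nabla\psi|^2+\lambda|\nabla\psi|^{2-p}.
$$
Then $L_p(e^\psi)+\lambda e^{(p-1)\psi}=e^{(p-1)\psi}|\nabla\psi|^{p-2}F_\lambda[\psi]$. The second order part of $F_\lambda$ is uniformly elliptic, with eigenvalues $1$ and $p-1$.

\begin{definition}\label{def:S}
Let $\cS_\lambda$ be the set of upper semicontinuous functions $U:M\to[-\infty,\infty)$ with the following property. If $\psi$ is $C^2$, if $U-\psi$ has a finite local maximum at $x$, and if $\nabla\psi(x)\neq0$, then either $F_\lambda[\psi](x)\geq0$, or $x\in\partial M$ and $\partial_\nu\psi(x)\leq0$.
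\end{definition}

The class $\cS_\lambda$ increases with $\lambda$. As usual, it is stable under upper relaxed limits \cite[Section 6]{CIL}. The next lemma follows a well-known argument; compare \cite{JLM}.

\begin{lemma}\label{lem:visc}
If $u$ is a $\lambda$-subsolution, then $\log u\in\cS_\lambda$.
\end{lemma}

\begin{proof}
Suppose that both alternatives fail at $x$. We may assume that the maximum is strict and equal to $0$. Let $\chi=e^\psi$. On a small ball around $x$ we then have $\nabla\chi\neq0$ and $L_p\chi+\lambda u^{p-1}\leq-c<0$, and $\partial_\nu\chi\geq0$ on the part of $\partial M$ in this ball. For small $\eps$, the function $\phi=(u-\chi+\eps)_+$, restricted to the ball and extended by zero, is admissible in \eqref{eq:weak}. Put $b=|\nabla u|^{p-2}\nabla u-|\nabla\chi|^{p-2}\nabla\chi$. Integrating by parts, we find
$$
\int_{\{\phi>0\}}\big(\langle b,\nabla u-\nabla\chi\rangle+c\phi\big)\leq\|X\|_\infty\int_M|b|\,\phi .
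$$
We have $\langle b,\nabla u-\nabla\chi\rangle\geq0$ everywhere. Where $\|X\|_\infty|b|\geq c/2$, strict monotonicity and the boundedness of $\nabla\chi$ give $\langle b,\nabla u-\nabla\chi\rangle\geq c'|b|$, with $c'>0$ independent of $\eps$. Since $\phi\leq\eps$, we conclude for small $\eps$ that $\int\phi\leq0$. This contradicts $\phi(x)=\eps$.
\end{proof}

\begin{lemma}\label{lem:touch}
Let $U\in\cS_\lambda$ be finite at $x$.
\begin{enumerate}
\item[(i)] If $x\in\partial M$ and a $C^2$ function $\psi$ touches $U$ from above at $x$, then $\partial_\nu\psi(x)\leq0$.
\item[(ii)] If $x$ is interior and two $C^2$ functions $\psi_1,\psi_2$ touch $U$ from above at $x$, then $\nabla\psi_1(x)=\nabla\psi_2(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, consider $\psi+\delta\rho-k\rho^2$ with $0<\delta<\partial_\nu\psi(x)$. If (ii) fails, consider $\psi_1+t(\psi_2-\psi_1)-k(\psi_2-\psi_1)^2$, with $t\in(0,1)$ chosen so that the gradient at $x$ is non-zero. In both cases the new function touches $U$ from above at $x$ for every $k$, and $F_\lambda$ of it tends to $-\infty$ as $k\to\infty$. In the first case its normal derivative is positive. This contradicts Definition \ref{def:S}.
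\end{proof}

\section{Eigenvalue estimate for the $p$-operator}\label{sec:estimate}

From now on $L$ satisfies $\BE(K,N)$. We abbreviate $\bar\lambda(\ell)=\bar\lambda_p(K,N,\ell)$. Extending a test function in \eqref{eq:model} by a constant shows that $\bar\lambda(\ell)$ is decreasing in $\ell$, strictly so for $\ell<2R$.

We may assume that $D<2R$. Indeed, if $D=2R$, then $K>0$, and $L$ satisfies $\BE(c^2K,N)$ for $0<c<1$. For these parameters the strict inequality holds, and scaling gives $\bar\lambda_p(c^2K,N,D)=c^p\bar\lambda(cD)\geq c^p\bar\lambda(D)$. We then let $c\to1$.

For $0<\ell\leq D$, $\mu>0$ and $\delta\geq0$, let $w=w_{\ell,\mu,\delta}$ be the solution on $[0,\ell/2]$ of
\begin{equation}\label{eq:ode}
(h\varphi(w'))'=-\mu h\varphi(w),\qquad w(\ell/2)=1,\quad w'(\ell/2)=\delta.
\end{equation}
It exists, is unique, and depends continuously on the parameters \cite{DR}. If $w>0$ on $[s,\ell/2]$, then $w'>0$ on $[s,\ell/2)$. Moreover, $w$ is smooth wherever $w$ and $w'$ are positive. The minimizer in \eqref{eq:model} is $\bar w=w_{D,\bar\lambda(D),0}$. We also have
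\begin{equation}\label{eq:positive}
w_{\ell,\mu,0}>0\ \text{ on }[0,\ell/2]\qquad\text{if }\mu<\bar\lambda(\ell).
\end{equation}
Otherwise we could replace $w$ by zero to the left of its last zero and obtain a test function with quotient $\mu$.

\subsection{Two-point comparison}
Let $U_i\in\cS_{\lambda_i}$ with $\lambda_i>0$, and put
$$
\lambda=\bigg(\frac{\lambda_1^{1/p}+\lambda_2^{1/p}}2\bigg)^p,\qquad\alpha_i=\Big(\frac\lambda{\lambda_i}\Big)^{1/p},\qquad S(x,y)=\alpha_1U_1(y)+\alpha_2U_2(x).
$$
The weights are chosen so that
\begin{equation}\label{eq:weights}
\frac1{\alpha_1}+\frac1{\alpha_2}=2,\qquad\alpha_1^{p-1}\lambda_1+\alpha_2^{p-1}\lambda_2=2\lambda.
\end{equation}
For a function $\Psi(r)$ with $\Psi'>0$, define
$$
\cE[\Psi](r):=4(p-1)\Psi''-2T(r/2)\Psi'+2(p-1)\Psi'^2+2\lambda\Psi'^{\,2-p}.
$$
Suppose that $w$ solves \eqref{eq:ode} and $w,w'>0$. Then $\xi=w'/w$ satisfies $(p-1)(\xi'+\xi^2)-T\xi+\mu\xi^{2-p}=0$. Therefore
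\begin{equation}\label{eq:E}
\cE[\Psi]=2(\lambda-\mu)\Psi'^{\,2-p}\qquad\text{for }\Psi(r)=2\log w(r/2).
\end{equation}

Given a geodesic from $x$ to $y$ with parallel frame $e_i$, we define vectors in $T_xM\times T_yM$ by $E_i=(e_i,e_i)$ for $i<n$ and $E_n=(-e_n,e_n)$. For a function $\eta$ on $M\times M$, we put
$$
\cA\eta:=\sum_{i<n}\nabla^2\eta(E_i,E_i)+(p-1)\nabla^2\eta(E_n,E_n).
$$

\begin{lemma}\label{lem:key}
Suppose that $S-\Psi(d)-\eta$ has a finite local maximum at $(x,y)$, where $\Psi$ and $\eta$ are locally $C^2$. Let $r=d(x,y)$, and let $\gamma$ be any minimizing geodesic from $x$ to $y$. Assume that for some $c>0$ we have, at this point,
$$
r\geq c,\quad c\leq\Psi'\leq c^{-1},\quad|\Psi''|\leq c^{-1},\quad|\nabla\eta|\leq c/2,\quad|\nabla^2\eta|\leq1.
$$
\begin{enumerate}
\item[(i)] If $x$ or $y$ lies on $\partial M$, then $\partial_\nu\eta\leq0$ in that variable. If in addition $\eta\equiv0$, then $\gamma\subset\partial M$.
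\item[(ii)] If $x$ and $y$ are interior, then
\begin{equation}\label{eq:key}
0\leq\cE[\Psi](r)+\cA\eta+C|\nabla\eta|,
\end{equation}
where $C$ depends only on $c,p,K,N,\lambda_1,\lambda_2$ and $(M,L)$. If $\eta\equiv0$, then \eqref{eq:key} also holds with $-2T(r/2)$ replaced by $\cI(V)$, for any admissible $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Say $y\in\partial M$. Freeze $x$ and use \eqref{eq:support}. Lemma \ref{lem:touch}(i) gives $\Psi'\langle\gamma',\nu\rangle+\partial_\nu\eta\leq0$ at $y$. Since $\gamma$ arrives from within $M$, we have $\langle\gamma',\nu\rangle\geq0$. Hence $\partial_\nu\eta\leq0$. If $\eta\equiv0$, then $\gamma$ is tangent to $\partial M$ and so lies in $\partial M$.

(ii) Use normal coordinates $a$ at $x$ and $b$ at $y$ with respect to the frame $e_i$. Take $V_i=fe_i$ for $i<n$ as in Lemma \ref{lem:index}, or any admissible $V$ if $\eta\equiv0$, and put $V_n=e_n$. Let $\hat d(a,b)$ be the length of the curve
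$$
s\mapsto\exp_{\gamma(s)}\sum_{i=1}^n\Big(\frac{a_i+b_i}2V_i(s)+\frac{(b_i-a_i)s}{r}e_i(s)\Big),\qquad|s|\leq r/2.
$$
Then $\hat d$ is smooth near the origin, $\hat d\geq d$, and equality holds at the origin. There the variation formulas give $\nabla\hat d=E_n$, $|\nabla^2\hat d|\leq C$, $\nabla^2\hat d(E_n,E_n)=0$ and
\begin{equation}\label{eq:second}
\sum_{i<n}\nabla^2\hat d(E_i,E_i)+\langle X,\gamma'\rangle\Big|_{-r/2}^{r/2}=\cI(V).
\end{equation}

With $\Phi=\Psi(\hat d)+\eta$, the function $S-\Phi$ has a local maximum at the origin. Put
$$
\xi_1=\nabla_y\Phi=\Psi'e_n+\nabla_y\eta,\qquad\xi_2=\nabla_x\Phi=-\Psi'e_n+\nabla_x\eta .
$$
Both vectors have length at least $c/2$. We apply the theorem on sums \cite[Theorem 3.2]{CIL}; the value $-\infty$ is harmless, since we may truncate $U_i$ from below. For each $\kappa\in(0,1)$ it provides symmetric matrices $A_1,A_2$ such that $(\xi_i,A_i)$ lies in the closure of the superjet of $\alpha_iU_i$ at the respective point, and
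\begin{equation}\label{eq:matrix}
A_2\oplus A_1\leq\nabla^2\Phi+\kappa I.
\end{equation}
Multiplying the inequality $F_{\lambda_i}\geq0$ by $\alpha_i$, we get
\begin{equation}\label{eq:each}
\operatorname{tr}A_i+(p-2)\frac{A_i(\xi_i,\xi_i)}{|\xi_i|^2}+\langle X,\xi_i\rangle+\frac{p-1}{\alpha_i}|\xi_i|^2+\alpha_i^{p-1}\lambda_i|\xi_i|^{2-p}\geq0.
\end{equation}

We use only the sum of these two inequalities. By \eqref{eq:matrix}, both $A_i$ are bounded above by $C$. The sum and uniform ellipticity then give $|A_i|\leq C$. We may therefore replace $\xi_1,\xi_2$ by $\Psi'e_n,-\Psi'e_n$ at the cost of an error $C|\nabla\eta|$. Writing $A=A_2\oplus A_1$ and using \eqref{eq:weights}, we obtain
$$
0\leq\sum_{i<n}A(E_i,E_i)+(p-1)A(E_n,E_n)+\Psi'\langle X,\gamma'\rangle\Big|_{-r/2}^{r/2}+2(p-1)\Psi'^2+2\lambda\Psi'^{\,2-p}+C|\nabla\eta|.
$$
By \eqref{eq:matrix} and \eqref{eq:second}, the first three terms add up to at most
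$$
\Psi'\cI(V)+4(p-1)\Psi''+\cA\eta+C\kappa .
$$
Let $\kappa\to0$ and apply Lemma \ref{lem:index}.
\end{proof}

\begin{corollary}\label{cor:max}
Let $r_0\geq0$ and $\Psi\in C([r_0,D])$, and suppose that $S\not\equiv-\infty$ on $\{d\geq r_0\}$. Then $S-\Psi(d)$ has a maximum point $(x,y)$ on this set with the following property: if $r=d(x,y)>r_0$, and $\Psi$ is $C^2$ near $r$ with $\Psi'(r)>0$, then $\cE[\Psi](r)\geq0$.
\end{corollary}

\begin{proof}
Let $\eta=-\eps(\rho(x)+\rho(y))$, and let $(x_\eps,y_\eps)$ maximize $S-\Psi(d)-\eta$. By upper semicontinuity, a subsequence converges as $\eps\to0$ to a maximum point $(x,y)$ of $S-\Psi(d)$. Under the stated conditions, Lemma \ref{lem:key} applies at $(x_\eps,y_\eps)$ with a fixed $c$. Since $\partial_\nu\eta=\eps>0$, both points are interior. Then \eqref{eq:key} gives $\cE[\Psi](d(x_\eps,y_\eps))\geq-C\eps$.
\end{proof}

\subsection{Sharp estimate}

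\begin{proof}[Proof of Theorem \ref{thm:two}]
Suppose that the inequality fails. After increasing the $\lambda_i$ slightly, we have $\lambda_i>0$ and $\lambda<\mu<\bar\lambda(D)$ for some $\mu$. By \eqref{eq:positive} and continuity, the function $w=w_{D,\mu,\delta}$ satisfies $w>0$ and $w'>0$ on $[0,D/2]$ for small $\delta>0$. So $\Psi(r)=2\log w(r/2)$ is smooth on $[0,D]$, with $\Psi'>0$, and $\cE[\Psi]<0$ by \eqref{eq:E}.

Let $U_i=\log u_i$, which belongs to $\cS_{\lambda_i}$ by Lemma \ref{lem:visc}. Since $u_1u_2\equiv0$, we have $S=-\infty$ on the diagonal, whereas $S\not\equiv-\infty$. Hence all maximum points of $S-\Psi(d)$ lie off the diagonal. This contradicts Corollary \ref{cor:max} with $r_0=0$.
\end{proof}

Together with Proposition \ref{prop:principal}, this proves the inequalities in Theorem \ref{thm:main}.

\subsection{The case of equality}
The model satisfies \eqref{eq:BE}, and the odd extension of $\bar w$ is an eigenfunction for it. If $K=0$, a further reflection gives an eigenfunction on the circle. So equality holds in the cases listed in Theorem \ref{thm:main}.

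Conversely, assume that $\lambda_p(L)=\bar\lambda(D)$ and $D<2R$. From now on let
$$
\Psi(r)=2\log\bar w(r/2).
$$
This function increases strictly from $\Psi(0)=-\infty$ to $\Psi(D)=0$. We first construct an extremal pair.

\begin{lemma}\label{lem:limit}
There are $U_1,U_2\in\cS_{\bar\lambda(D)}$ with $\max U_i=0$ such that
\begin{equation}\label{eq:sharp}
S(x,y)=U_1(y)+U_2(x)\leq\Psi(d(x,y))\qquad\text{on }M\times M.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\mu_k\to\bar\lambda(D)$ and $\mu_k$-subsolutions $u_1^k,u_2^k$ with $u_1^ku_2^k\equiv0$ and $\max u_i^k=1$. Fix $\ell<D$ and $\bar\lambda(D)<\mu<\bar\lambda(\ell)$, and put
$$
\tilde\Psi(r)=2\log w_{\ell,\mu,0}(\min\{r,\ell\}/2).
$$
This is finite by \eqref{eq:positive}. We claim that $\log u_1^k(y)+\log u_2^k(x)\leq\tilde\Psi(d(x,y))$ as soon as $\mu_k<\mu$. Otherwise the difference has a positive maximum. At every maximum point we then have $\tilde\Psi(d)<0$, hence $0<d<\ell$. This contradicts Corollary \ref{cor:max} and \eqref{eq:E}.

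Pass to a subsequence along which the hypographs of $u_i^k$ converge in the Hausdorff distance on $M\times[0,1]$. The limits are the hypographs of upper semicontinuous functions $u_i$ with $\max u_i=1$. By stability, $U_i=\log u_i\in\cS_{\bar\lambda(D)}$. Each value $u_i(x)$ is the limit of $u_i^k(x_k)$ for some $x_k\to x$, along the whole subsequence. Hence $S\leq\tilde\Psi(d)$. Now let $\ell\to D$ and $\mu\to\bar\lambda(D)$.
\end{proof}

For this pair we have $\alpha_1=\alpha_2=1$, and $\cE[\Psi]=0$ on $(0,D)$. The sets $P=\{U_2=0\}$ and $Q=\{U_1=0\}$ are non-empty, and \eqref{eq:sharp} gives
\begin{equation}\label{eq:PQ}
d(x,y)=D\qquad\text{for all }x\in P,\ y\in Q.
\end{equation}
Call $(x,y)$ \emph{tight} if $0<d(x,y)<D$ and equality holds in \eqref{eq:sharp}. Tight pairs form a relatively closed subset of $\{0<d<D\}$. By Lemma \ref{lem:key}(i), either both points of a tight pair are interior, or every minimizing geodesic between them lies in $\partial M$. Let $\cZ$ be the set of tight pairs of interior points.

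\begin{lemma}\label{lem:nonempty}
The set $\cZ$ is not empty.
\end{lemma}

\begin{proof}
Suppose first that no pair at distance $D/2$ is tight. Let $\tilde\Psi(r)=2\log w_{D,\mu,\delta}(r/2)$, with $\mu>\bar\lambda(D)$ and $\delta>0$ close to $\bar\lambda(D)$ and $0$. Then $S-\tilde\Psi(d)$ is negative on $\{d=D/2\}$ and vanishes on $P\times Q$. On $[D/2,D]$ we have $\tilde\Psi'>0$ and $\cE[\tilde\Psi]<0$. This contradicts Corollary \ref{cor:max} with $r_0=D/2$. So some pair at distance $D/2$ is tight.

Now suppose that $\cZ=\emptyset$, so that all tight pairs lie in $\partial M\times\partial M$. For $k>0$, put
$$
\Psi_\eps(r)=\Psi(r)+\eps(r-D/2)^2,\qquad\eta=-\eps\big(\rho(x)+k\rho(x)^2+\rho(y)+k\rho(y)^2\big),
$$
and maximize $S-\Psi_\eps(d)-\eta$ over $\{D/4\leq d\leq3D/4\}$. The maximum is non-negative. As $\eps\to0$, the maximum points therefore accumulate at tight pairs, so $\rho\to0$ along them, and then $d\to D/2$. For small $\eps$ they are thus local maxima on $M\times M$, and they are interior by Lemma \ref{lem:key}(i). Dividing \eqref{eq:key} by $\eps$ and letting $\eps\to0$, we obtain $0\leq C-4k\min\{1,p-1\}$, with $C$ independent of $k$. This is false for large $k$.
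\end{proof}

\begin{lemma}\label{lem:flow}
Let $(x,y)\in\cZ$.
\begin{enumerate}
\item[(i)] The minimizing geodesic $\gamma$ from $x$ to $y$ is unique, and $h^{1/(N-1)}e$ is a Jacobi field for every parallel normal field $e$ along $\gamma$. The distance is smooth near $(x,y)$.
\item[(ii)] Near $(x,y)$, the set $\cZ$ is invariant under the flow of every smooth vector field with values in the span of $E_1,\dots,E_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Uniqueness follows from \eqref{eq:support} and Lemma \ref{lem:touch}(ii). Let $r=d(x,y)$. Since $\cE[\Psi]=0$, Lemma \ref{lem:key}(ii) with $\eta\equiv0$ gives $\cI(V)\geq-2T(r/2)$ for every admissible $V$. By Lemma \ref{lem:index}, the fields $fe_i$ minimize $\cI$, so they are Jacobi fields. As $f>0$, there are no conjugate points along $\gamma$. Together with uniqueness, this shows that $d$ is smooth near $(x,y)$.

(ii) We use Bony's theorem \cite[Th\'eor\`eme 2.1]{Bo}. It states that a relatively closed set $\cZ$ is invariant under the flow of a smooth vector field $Y$ if $Y\zeta(z)=0$ whenever $\zeta$ is smooth and $\zeta|_\cZ$ has a local minimum at $z$.

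Take such $\zeta$ and $z$, with $\zeta(z)=0$. In local coordinates, put $\zeta_k=\zeta-k\zeta^2+|\cdot-z|^4$. The restriction of $\zeta_k$ to $\cZ$ has a strict local minimum at $z$. Hence $S-\Psi(d)-\eps\zeta_k$ has local maxima converging to $z$ as $\eps\to0$. Dividing \eqref{eq:key} by $\eps$, we find in the limit that
$$
0\leq\cA\zeta(z)+C|\nabla\zeta(z)|-2k\Big(\sum_{i<n}(E_i\zeta)^2+(p-1)(E_n\zeta)^2\Big)(z),
$$
with $C$ independent of $k$. Letting $k\to\infty$ gives $E_i\zeta(z)=0$ for all $i$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $(x,y)\in\cZ$, and parametrize its geodesic $\gamma$ symmetrically about $0$. The flow of $E_n$ lengthens or shortens $\gamma$ equally at both ends. By Lemma \ref{lem:flow}, the set of $s\in(0,D/2)$ for which $\gamma|_{[-s,s]}$ is the minimizing geodesic of a pair in $\cZ$ is open. It is also closed: a limiting pair is tight, and it cannot meet $\partial M$, since $\gamma\not\subset\partial M$. So $\gamma$ extends to $[-D/2,D/2]$, and
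\begin{equation}\label{eq:along}
U_1(\gamma(s))+U_2(\gamma(-s))=\Psi(2s)\qquad\text{for }0<s<D/2.
\end{equation}
By upper semicontinuity, $x_0=\gamma(-D/2)\in P$ and $y_0=\gamma(D/2)\in Q$.

\emph{Step 1: $n=1$.} We argue as in the last step of \cite{HW,Va}, by contradicting the value of the diameter. Suppose that $n\geq2$, and let $e\neq0$ be a parallel normal field along $\gamma$. By Lemma \ref{lem:flow}(ii), there is a smooth curve in $\cZ$ through $(x,y)$ with velocity $(e,e)$. Extending the corresponding geodesics as above gives a smooth family $\gamma_t$ of geodesics from $P$ to $Q$. By Lemma \ref{lem:flow}(i), its variation field is a positive multiple of $h^{1/(N-1)}e$. This field does not vanish at $\pm D/2$, because $D<2R$.

Thus $Q$ is infinite, and $P$ contains smooth curves through $x_0$ in all directions orthogonal to $\gamma$. By \eqref{eq:PQ}, the distance to any point of $Q$ is constant along these curves. By \eqref{eq:support}, any minimizing geodesic from $x_0$ to a point of $Q$ is therefore orthogonal to all of them. Its initial velocity is $\pm\gamma'(-D/2)$ and its length is $D$. So $Q$ has at most two points, a contradiction.

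\emph{Step 2: $L$ is the model along $\gamma$.} Use $s$ as a coordinate along $\gamma$ and write $X=a(s)\partial_s$. For $s,s'\in(0,D/2)$, \eqref{eq:sharp} and \eqref{eq:along} give
$$
\Psi(2s')-\Psi(s+s')\leq U_1(s')-U_1(s)\leq\Psi(s+s')-\Psi(2s).
$$
Hence $U_1(s)-\log\bar w(s)$ is constant, and so is $U_2(-s)-\log\bar w(s)$. These smooth functions serve as their own test functions in Definition \ref{def:S}. This yields $a(s)\geq-T(s)$ and $-a(-s)\geq-T(s)$. On the other hand, $a(s)-a(-s)\leq-2T(s)$ by Lemma \ref{lem:index}. So $a=-T$ along $\gamma$. If $M$ is a segment, we are done.

\emph{Step 3: the circle.} Let $M$ be a circle, and let $M'$ be the other arc from $x_0$ to $y_0$. We claim that $U_1|_{M'}$ belongs to the class $\cS_{\bar\lambda(D)}$ of the segment $M'$. At $x_0$ there is nothing to check, since $U_1(x_0)=-\infty$ by \eqref{eq:sharp}. Suppose that $\psi$ touches $U_1|_{M'}$ from above at $y_0$ with $\partial_\nu\psi>0$. Since $U_1\leq0$, both $\psi$ and $0$ then touch $U_1$ from above on $M$. This contradicts Lemma \ref{lem:touch}(ii). The same argument applies to $U_2$.

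The segment $M'$ has diameter $D$, and \eqref{eq:sharp} holds on it. The argument from Lemma \ref{lem:nonempty} to Step 2 shows that $L$ is the model on $M'$ as well. The two arcs arrive at $y_0$ from opposite directions, so continuity of $X$ forces $T(D/2)=0$. Hence $K=0$ and $X\equiv0$.
\end{proof}

\section{Non-real eigenvalues}\label{sec:nonreal}

\subsection{Time-periodic solutions}
We need only the following property of a viscosity solution $v$ of \eqref{eq:periodic}. The functions $U_1=\log v_+$ and $U_2=\log v_-$ satisfy Definition \ref{def:S} on $M\times\R$, with $F_\lambda[\psi]\geq0$ replaced by $F_\lambda[\psi]\geq\partial_t\psi$. Here $\nabla$ denotes the gradient in space.

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Suppose that $\lambda<\bar\lambda(D)$. The property above persists when $\lambda$ is increased, so we may assume that $\lambda>0$. As before, we may assume that $D<2R$. Let $\Psi$ be the function from the proof of Theorem \ref{thm:two}, so that $\Psi'>0$ and $\cE[\Psi]<0$ on $[0,D]$. By periodicity,
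$$
U_1(y,t)+U_2(x,s)-\Psi(d(x,y))+\eps(\rho(x)+\rho(y))-\frac{(t-s)^2}{\eps}
$$
attains its maximum. Since $v$ changes sign at some time, this maximum is bounded below independently of $\eps$. At a maximum point, $v(y,t)$ and $-v(x,s)$ are therefore bounded away from zero, and $|t-s|\leq C\sqrt\eps$. By uniform continuity, $d(x,y)\geq c>0$ for small $\eps$.

The proofs of Lemma \ref{lem:touch}(i) and Lemma \ref{lem:key}(i) are unchanged, so $x$ and $y$ are interior. In the proof of Lemma \ref{lem:key}(ii), apply the theorem on sums in the variables $(y,t)$ and $(x,s)$, and restrict the matrices to the spatial directions. The right-hand sides in \eqref{eq:each} become $2(t-s)/\eps$ and $-2(t-s)/\eps$. They cancel in the sum, which is all that the proof uses. Hence $\cE[\Psi](d(x,y))\geq-C\eps$, a contradiction for small $\eps$.
\end{proof}

\begin{remark}
Let $p=2$, and let $\psi$ be a Neumann eigenfunction with $L\psi=-(\lambda+i\omega)\psi$ and $\lambda+i\omega\neq0$. Then $v=\operatorname{Re}(e^{-i\omega t}\psi)$ solves \eqref{eq:periodic}. It has mean zero with respect to the stationary probability measure of $L$, so it changes sign whenever it is not identically zero. Theorem \ref{thm:periodic} thus gives $\lambda\geq\bar\lambda_2(K,N,D)$.

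For general $p$, consider the circle of Remark \ref{rem:circle}, and let $w$ be a first eigenfunction of its $p$-Laplacian. Then $v(s,t)=w(s+Ht)$ solves \eqref{eq:periodic} with $\lambda=(p-1)\pi_p^p/D^p$. So Theorem \ref{thm:periodic} is attained by non-symmetric operators as well.
\end{remark}

\subsection{Complex-valued eigenfunctions}
For $u:M\to\mathbb C$, let $|\nabla u|^2=|\nabla\operatorname{Re}u|^2+|\nabla\operatorname{Im}u|^2$. With this convention the formula for $L_p$ still makes sense, but the estimate does not survive.

\begin{proposition}\label{prop:complex}
Let $M$ be the round projective plane and $L=\Delta_g$. For all large $p$, there is a non-zero $u\in W^{1,p}(M;\mathbb C)$ with $L_pu=-\lambda|u|^{p-2}u$ and $0<\lambda<(p-1)\pi_p^p/D^p$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the infimum of $\|\nabla u\|_p^p/\min_{c\in\mathbb C}\|u-c\|_p^p$ over non-constant $u$. It is positive and attained, and a minimizer for which the optimal $c$ is $0$ solves the equation. As $p\to\infty$, we have $(p-1)^{1/p}\pi_p\to2$. It therefore suffices to find a Lipschitz function $u$ with
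\begin{equation}\label{eq:goal}
\min_{c\in\mathbb C}\|u-c\|_\infty>\frac D2\|\nabla u\|_\infty .
\end{equation}

The three coordinate axes give points $x_1,x_2,x_3$ at mutual distance $D$. The closed balls $B_j$ of radius $D/2$ around them have disjoint interiors. They have no common point, since at such a point the directions to the $x_j$ would be pairwise opposite. Let $\zeta_1,\zeta_2,\zeta_3$ be the cube roots of unity. Any two of the equations $\operatorname{Re}(\bar\zeta_jz)=1$ have a common solution $z$. So a partition of unity provides a smooth $\psi:M\to\mathbb C$ with $\operatorname{Re}(\bar\zeta_j\psi)=1$ on $B_j$ for each $j$. Put
$$
u=\sum_{j=1}^3\zeta_j\big(D/2-d(x_j,\cdot)\big)_++\eps\psi .
$$
Almost everywhere on $B_j$, the mixed term in $|\nabla u|^2$ is $-2\eps\langle\nabla d(x_j,\cdot),\nabla\operatorname{Re}(\bar\zeta_j\psi)\rangle=0$. Hence $\|\nabla u\|_\infty\leq1+C\eps^2$. On the other hand, since $\sum_j\zeta_j=0$, every $c\in\mathbb C$ satisfies
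$$
\|u-c\|_\infty\geq\frac13\sum_{j=1}^3\operatorname{Re}\big(\bar\zeta_j(u(x_j)-c)\big)=\frac D2+\eps .
$$
This gives \eqref{eq:goal} for small $\eps>0$.
\end{proof}

\end{document}
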